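\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\bf\LARGE On the Existence of Vacua with Partially\\[2mm] Broken $N=2$ Rigid Supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{abstract}
We ask which vacua occur when given electric and magnetic Fayet-Iliopoulos terms are turned on in a given rigid special geometry with $n\geq 2$ vector multiplets. We consider geometries with arithmetic monodromy and non-degenerate cubic form, a class which contains the Coulomb branch of the pure ${\rm SU}(n+1)$ theory. The known necessary conditions for partial breaking, coplanar charges and a non-zero quartic invariant, are proved to be sufficient once an arithmetic invariant of the charges, their height, exceeds a threshold. The threshold cannot be removed, and the $N=1$ vacua are dense exactly when the height is infinite. If the geometry has a monopole point, generic non-aligned charges also have classically stable $N=0$ vacua, whose energies are dense in the whole range allowed by the Ward identity.
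\end{abstract}

\section{Introduction}

Half of a rigid extended supersymmetry can be spontaneously broken when the current algebra contains a constant term \cite{HP}. For one $N=2$ vector multiplet such a term is produced by electric and magnetic Fayet-Iliopoulos (FI) parameters \cite{APT,FGP}. For $n$ multiplets these parameters form a triplet of symplectic vectors $\PP^x=(m^{Ix},e^x_I)$, and Andrianopoli, D'Auria, Ferrara and Trigiante \cite{ADFT} (see also \cite{ACDRT}) expressed the condition for partial breaking through the invariants
\begin{equation}\label{xi}
\vec\xi=\vec m^I\times\vec e_I\,,\qquad I_4=|\vec\xi\,|^2\,.
\end{equation}
The scalar potential obeys $V\geq\sqrt{I_4}$, and one supersymmetry survives at a point where $I_4\neq0$ and $V=\sqrt{I_4}$. Marsano, Ooguri, Ookouchi and Park \cite{MOOP} had observed that, in addition, the vectors $\vec m^I,\vec e_I$ must be coplanar.

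These conditions do not say whether the potential ever reaches its bound. For $n=1$ it is enough that the gauge coupling take one prescribed value \cite{APT,AJL}. For $n\geq2$ one has $n$ coupled transcendental equations. Vacua have been obtained by fixing a point and solving for the charges, a method which also gave metastable $N=0$ vacua in the ${\rm SU}(3)$ theory \cite{MOOP}, or by choosing a convenient prepotential \cite{AJL,ADJ}. The same equations govern flux vacua on local Calabi-Yau threefolds \cite{TV}, while the statistical approach to flux vacua \cite{DD} sums over the charges. We know of no earlier result which guarantees a vacuum for prescribed charges on a prescribed Seiberg-Witten geometry of higher rank.

This note supplies such a result. The missing datum is not an invariant of $\Sp(2n,\R)$: it is a number $h$ which measures the position of the charges relative to the integral lattice. It is infinite for generic charges, and equals $\sqrt{I_4}$ for primitive integral ones. On a large class of geometries we prove that
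\begin{equation}
\mbox{coplanar charges},\quad I_4\neq0,\quad h>h_0\qquad\Longrightarrow\qquad\mbox{an $N=1$ vacuum exists},
\end{equation}
where $h_0$ depends only on the geometry. We also find, for generic charges, the closure of the set of energies of the stable $N=0$ vacua.

The closest mathematical precedent is Haupt's theorem \cite{Haupt} on the periods of holomorphic differentials. The idea of applying Ratner's theorem to such a problem is due to Kapovich \cite{Kap}; see also \cite{CDF,strata}. In those works the curve varies over the whole moduli space or over a stratum, and the realized periods are invariant under ${\rm GL}^+(2,\R)$. Here only $n$ moduli are available and there is no such symmetry.

Sect.~2 states the results, and its four subsections prove them. In Sect.~3 we verify the hypotheses for two families of Seiberg-Witten geometries and exhibit charges below the threshold which have no $N=1$ vacuum.

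\section{The Breaking Patterns on a Given Geometry}

Let $\Ss$ be a connected rigid special K\"ahler manifold of complex dimension $n\geq2$, with section $(X^I,F_I)$, $\tau_{IJ}=F_{IJ}$ and $\im\tau>0$. Constant FI terms need a single-valued section. The scalars $z$ therefore take values in the universal cover $\tilde\Ss$, and we say that a vacuum lies \emph{over} $D\subset\Ss$ if it projects into $D$. We write
\[
G=\Sp(2n,\R)\,,\qquad \Gamma_0=\Sp(2n,\Z)\,,\qquad\Lambda=\Z^{2n}\,.
\]
The deck transformations act on $(dX^I,dF_I)$ through the monodromy group $\Gamma\subset\Gamma_0$. We work with the classical two-derivative theory, and call a critical point of $V$ \emph{stable} if its Hessian is positive definite.

For real vectors $P=(m,e)$ and $P'=(m',e')$ let $\langle P,P'\rangle=m\cdot e'-e\cdot m'$. Separating $\tau$ into real and imaginary parts gives
\begin{equation}\label{herm}
\overline{(e-\tau m)}^{\,T}(\im\tau)^{-1}(e'-\tau m')=(P,P')_z+i\langle P,P'\rangle\,,
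\end{equation}
with $(\ ,\ )_z$ a Euclidean scalar product. The symbol $\perp$ on charge vectors will always refer to $\langle\ ,\ \rangle$. Absorbing the factor $\sqrt2$ of \cite{ADFT} into the charges, we have
\begin{equation}\label{pot}
V_\PP(z)=\frac12\sum_x(\PP^x,\PP^x)_z\,,\qquad V_{\gamma\PP}(\gamma z)=V_\PP(z)\quad(\gamma\in\Gamma)\,,
\end{equation}
and $\xi_x=\frac12\epsilon_{xyz}\langle\PP^y,\PP^z\rangle$. By the Ward identity of \cite{ADFT}, the square of the gaugino shift has eigenvalues $V\pm\sqrt{I_4}$.

Let $U\subset\R^{2n}$ be the span of the $\PP^x$, and let $r=\dim U\geq1$. If $I_4=0$, both eigenvalues are positive. If $I_4\neq0$, rotate $\vec\xi$ to the positive third axis, so that $\langle\PP^1,\PP^2\rangle=\sqrt{I_4}$ and $\PP^3\perp\PP^1,\PP^2$. In terms of the complex vector $(m,e)=\PP^1+i\PP^2$, eq.~(\ref{herm}) gives
\begin{equation}\label{squares}
V-\sqrt{I_4}=\frac12\,\overline{(e-\tau m)}^{\,T}(\im\tau)^{-1}(e-\tau m)+\frac12\,(\PP^3,\PP^3)_z\,.
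\end{equation}
An $N=1$ vacuum thus requires $\PP^3=0$, that is $r=2$, and
\begin{equation}\label{vac}
e_I=\tau_{IJ}(z)\,m^J\,.
\end{equation}
It is stable exactly when $\det(F_{IJK}m^K)\neq0$. We call a triplet \emph{admissible} if $r=2$ and $I_4\neq0$. These are the necessary conditions of \cite{ADFT,MOOP}. Rescaling the charges does not move the vacua, so an admissible triplet is described by the \emph{unit pair}
\begin{equation}
(p,q)=I_4^{-1/4}(\PP^1,\PP^2)\,,\qquad\langle p,q\rangle=1\,,
\end{equation}
which is defined up to an ${\rm SO}(2)$ rotation.

For $n=2$ a countable family of planes plays a special role. The traceless matrices which are self-adjoint for $\langle\ ,\ \rangle$ are
\begin{equation}\label{T}
T=\begin{pmatrix}A&f\epsilon\\ g\epsilon&A^T\end{pmatrix},\qquad
A=\begin{pmatrix}b/2&a\\ c&-b/2\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
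They satisfy $T^2=\Delta/4$, with $\Delta=b^2+4(ac-fg)$. We call $T$ primitive if $a,b,c,f,g$ are coprime integers. If $T$ is primitive and $\Delta$ is positive and not a square, the eigenspace with eigenvalue $\sqrt\Delta/2$ is a \emph{Humbert plane} of discriminant $\Delta$. It contains no non-zero lattice vector.

A triplet is \emph{resonant} if $U\cap\Lambda\neq0$, or if $n=2$ and $U$ contains a Humbert plane. In each $G$-orbit the resonant triplets form a countable union of proper algebraic subsets, and so have measure zero. The \emph{height} of an admissible triplet is
\begin{equation}\label{height}
h=\begin{cases}
\min\{s^2+t^2\,:\ 0\neq sp+tq\in\Lambda\}&\mbox{if }U\cap\Lambda\neq0\,,\\
\Delta&\mbox{if $U$ is a Humbert plane}\,,\\
\infty&\mbox{if the triplet is not resonant}\,.
\end{cases}
\end{equation}
It is invariant under $\Gamma_0$, under the R-symmetry and under rescalings.

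We shall use the following properties of the geometry.
\begin{itemize}
\item[(A)] $\Gamma$ has finite index in $\Gamma_0$.
\item[(B)] $\det(F_{IJK}(z)\,m^K)$ does not vanish identically in $z$ and $m$.
\item[(C)] $\Ss$ has a monopole point. By this we mean that it contains a punctured polydisc $0<|a^I|<a_0$ on which, in a suitable symplectic frame,
\begin{equation}\label{mono}
\tau_{IJ}=\frac{k_I}{2\pi i}\,\delta_{IJ}\log a^I+\tau^0_{IJ}(a)\,,\qquad k_I>0\,,
\end{equation}
with $\tau^0$ holomorphic on the full polydisc. The monodromy around $a^I=0$ is the transvection which shifts $\tau_{II}$ by $k_I$.
\end{itemize}
We shall see that (C) implies (B). Our results are the following.

\begin{itemize}
\item[\bf 1.] {\bf Partial breaking.} \emph{Assume (A) and (B). For every non-empty open set $D\subset\Ss$ there is a finite $h_0$ such that every admissible triplet with $h>h_0$ has a stable $N=1$ vacuum over $D$. The $N=1$ vacua of an admissible triplet project onto a dense subset of $\Ss$ if and only if $h=\infty$.}

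\item[\bf 2.] {\bf Complete breaking.} \emph{Assume (A) and (C). For every non-resonant triplet with $r\geq2$, the values of $V$ at the stable $N=0$ vacua are dense in $[\sqrt{I_4},\infty)$. Moreover, for every non-empty open interval $J\subset(1,\infty)$ there is a finite $h_1$ such that every admissible triplet with $h>h_1$ has a stable $N=0$ vacuum with $V/\sqrt{I_4}\in J$.}

\item[\bf 3.] {\bf Hierarchical breaking.} \emph{Assume (A) and (B). For every non-resonant triplet with $r=3$ and $I_4\neq0$, and every $\varepsilon>0$, the stable vacua with $0<V-\sqrt{I_4}<\varepsilon$ project onto a dense subset of $\Ss$.}
\end{itemize}

For $r=1$ there is no stable vacuum \cite{MOOP,JS}. Under (A) and (C), therefore, the pattern of a non-resonant triplet is decided by $r$ and $I_4$ alone, and the Ward identity is the only restriction on the closure of its set of vacuum energies when $r\geq 2$. Result 3 says that non-coplanar charges, which exclude exact partial breaking, still give vacua in which the ratio of the two breaking scales is arbitrarily small.

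Result 1 applies in particular to quantized charges. If $\PP^3=0$ and $\PP^1,\PP^2$ are a basis of $U\cap\Lambda$, then $h=\sqrt{I_4}$, and partial breaking occurs whenever $\sqrt{I_4}>h_0$. We show in Sect.~2.2 that such pairs form one $\Gamma_0$-orbit for each value of $I_4$. Hence only finitely many of them, up to monodromy, can lack an $N=1$ vacuum.

We do not compute the thresholds, and we make no claim about resonant triplets which are not admissible.

\subsection{Monodromy Orbits of the Charges}

By (\ref{pot}), having a stable vacuum over an open set, with energy in an open interval, is an open and $\Gamma$-invariant condition on $\PP$. We therefore need the closures of the $\Gamma$-orbits.

Identify $\mathfrak{sp}(2n,\C)$ with ${\rm Sym}^2\C^{2n}$, so that $v^2$ is the generator $u\mapsto\langle v,u\rangle v$ of the transvections along $v$. Given a complex subalgebra $\mathfrak l$, call a subspace $W$ \emph{full} if ${\rm Sym}^2W\subset\mathfrak l$. The next fact is standard (compare \cite{Del}).

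\medskip\noindent{\bf Lemma 1.} \emph{The sum of two full subspaces which are not orthogonal is full. If the full subspaces span $\C^{2n}$, the maximal ones give an orthogonal direct sum decomposition of $\C^{2n}$.}
\medskip

Indeed, $[v^2,w^2]=2\langle v,w\rangle\,vw$, and the pairs with $\langle v,w\rangle\neq0$ are dense in the product of the two subspaces. This proves the first statement, and shows that distinct maximal full subspaces are orthogonal. If they span, a vector lying both in one of them and in the sum of the others is orthogonal to everything, and so vanishes.

\medskip\noindent{\bf Lemma 2.} \emph{Let $\Gamma$ have finite index in $\Gamma_0$.
\begin{itemize}
\item[(a)] If $\PP$ is not resonant, the closure of $\Gamma\PP$ contains $G\PP$.
\item[(b)] If $(p,q)$ is a unit pair with $U\cap\Lambda=\Z\alpha$ and $p$ proportional to $\alpha\neq0$, the closure of its orbit contains all unit pairs $(p,q')$.
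\item[(c)] If $(p,q)$ spans a Humbert plane, the closure of its orbit contains all unit pairs in that plane.
\end{itemize}}

For unit pairs this is contained in the classification of \cite{Kap,CDF}, and for isotropic $U$ see \cite{DR}. We need all triplets, and give one argument for them.

We use the following form of the theorem of Ratner \cite{Rat,Shah}. Let $H\subset G$ be a closed connected subgroup generated by unipotent one-parameter subgroups, and let $L$ be the smallest algebraic subgroup defined over $\Q$ which contains $H$. Then the closure of $\Gamma H$ is $\Gamma L(\R)^0$.

Take for $H$ the connected stabilizer of $\PP$. Its Lie algebra is ${\rm Sym}^2U^\perp$, so it is generated by transvections, and $U^\perp\neq0$ because $r\leq3<2n$. The closure of $\Gamma\PP$ then contains $L(\R)^0\PP$. The complex Lie algebra $\mathfrak l$ of $L$ is invariant under the field automorphisms $\sigma$ of $\C$, so that every conjugate $\sigma(U^\perp_\C)$ is full. The span of these conjugates is the smallest rational subspace containing $U^\perp$, namely $(U\cap\Lambda)^\perp$.

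In case (a) the conjugates span $\C^{2n}$, and Lemma 1 gives a decomposition $W_1\oplus\dots\oplus W_k$, with $U^\perp\subset W_1$. The automorphisms $\sigma$ permute the summands, and do so transitively because the conjugates of $W_1$ span. Each summand thus has dimension $2n/k$. This is even and at least $2n-3$, hence at least $2n-2$. So either $k=1$, or $n=k=2$.

Suppose $n=k=2$. The plane $W_1$ is real, since it contains $U^\perp$, and it is defined over a quadratic field $\Q(\sqrt{d}\,)$. The operator equal to $\sqrt d$ on $W_2$ and to $-\sqrt d$ on $W_1$ is rational, traceless and self-adjoint. Thus the real points of $W_2=W_1^\perp$ form a Humbert plane contained in $U$, which was excluded. Hence $k=1$ and $L(\R)^0=G$.

In case (b) the conjugates span $\alpha^\perp$, in which $U^\perp$ has codimension one. Choose a conjugate different from $U^\perp_\C$. It is not orthogonal to $U^\perp$, because it has dimension at least two and $U\cap\alpha^\perp=\R\alpha$. By Lemma 1, $\alpha^\perp$ is full. So $L(\R)^0$ contains the stabilizer of $\alpha$, which is transitive on the vectors $q'$ with $\langle p,q'\rangle=1$.

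In case (c), $U_\C$ is itself a conjugate of $U^\perp_\C$. So $L(\R)^0$ contains the group ${\rm SL}(2,\R)$ of the plane $U$. This proves the lemma.

\subsection{Charges of Large Height}

The orbit of a resonant pair is not dense, but it enters any prescribed open set when its height is large. Statements of this kind are often derived from \cite{MS}. In our case there is a direct construction.

\medskip\noindent{\bf Lemma 3.} \emph{Let $\Gamma$ have finite index in $\Gamma_0$, and let $\Omega$ be a non-empty open set of unit pairs, invariant under $\Gamma$ and under ${\rm SO}(2)$. There is a finite $h_0$ such that $\Omega$ contains every unit pair with $h>h_0$.}
\medskip

The group $G$ is transitive on unit pairs. By Lemma 2(a), $\Omega$ contains all pairs with $h=\infty$, and is therefore dense. The intersection of its finitely many $\Gamma_0$-translates is again open and dense. Replacing $\Omega$ by this intersection, we may assume $\Gamma=\Gamma_0$. Set $R=\sqrt h$. All the estimates below refer to $R\to\infty$, with constants that depend only on data chosen in advance.

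Suppose first that $U\cap\Lambda\neq0$. After a rotation, $\alpha=Rp$ is a primitive lattice vector. Choose once and for all a pair $(p^*,q^*)\in\Omega$ with $p^*=\lambda u_1$, where $\lambda>0$ and $u_1\in\Lambda$ is primitive. Complete $u_1$ to a basis $u_1,\dots,u_{2n}$ of $\Lambda$, and let $f_j$ be the dual basis, $\langle u_i,f_j\rangle=\delta_{ij}$. Define
\begin{equation}\label{alpha}
\alpha'=Q^2u_1+Qu_2+u_3\,,\qquad Q=\lfloor\sqrt{\lambda R}\rfloor\,,\qquad p'=\frac{\alpha'}R\,,\qquad q'=\frac{q^*}{\langle p',q^*\rangle}\,.
\end{equation}
The vector $\alpha'$ is primitive, and $(p',q')\to(p^*,q^*)$. The point of this choice is that $\Lambda\cap\alpha'^\perp$ has the basis
\begin{equation}\label{short}
(v_1,\dots,v_{2n-1})=(f_1-Qf_2,\ f_2-Qf_3,\ f_4,\dots,f_{2n})\,,\qquad |v_i|=O(\sqrt R)\,.
\end{equation}
Together with $f_3$, for which $\langle\alpha',f_3\rangle=1$, the $v_i$ form a basis of $\Lambda$.

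\medskip\noindent\emph{(i) $U\cap\Lambda$ has rank one.} An element of $\Gamma_0$ takes $\alpha$ to $\alpha'$. By Lemma 2(b), the closure of the orbit of $(p,q)$ then contains $(p',q')$, which lies in $\Omega$ for large $R$. Since $\Omega$ is open and invariant, $(p,q)\in\Omega$.

\medskip\noindent\emph{(ii) $U\cap\Lambda$ has rank two.} Complete $\alpha$ to a basis of $U\cap\Lambda$ by $\beta=sp+tq$, with $t>0$ and $|s|\leq R/2$. The definition of $h$ gives $s^2+t^2\geq R^2$, so that
\begin{equation}\label{tbound}
t\geq R/2\,,\qquad d\equiv\langle\alpha,\beta\rangle=Rt\leq2t^2\,.
\end{equation}

Call a pair of lattice vectors primitive if it is linearly independent modulo every prime, as $(\alpha,\beta)$ is. We recall why all primitive pairs with the same $d$ are conjugate under $\Gamma_0$. Take a symplectic basis ${\sf a}_i,{\sf b}_i$ of $\Lambda$ with ${\sf a}_1=\alpha$, and let $\Lambda'$ be spanned by the basis vectors with $i\geq2$. Then $\beta=d\,{\sf b}_1+c\,{\sf a}_1+w$, where $w\in\Lambda'$ is not divisible by any prime factor of $d$. The stabilizer of $\alpha$ contains $\Sp(\Lambda')$ and, for each $\nu\in\Lambda'$, a transformation acting as
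\[
(c,w)\mapsto(c+\langle\nu,w\rangle,\ w+d\,\nu)\,.
\]
Bring $w$ to a multiple of ${\sf a}_2$ and apply $\nu={\sf b}_2$. This makes $w$ primitive, so we can bring it to ${\sf a}_2$. Now $\nu=c\,{\sf b}_2$ removes $c$ and leaves $w$ primitive. We end with the normal form $\beta=d\,{\sf b}_1+{\sf a}_2$.

It remains to construct a primitive pair $(\alpha',\beta')$ with product $d$ in the right position. Since $\langle\alpha',sp'+tq'\rangle=d$, we can write $sp'+tq'=df_3+\sum_ic_iv_i$ with real $c_i$. Consider the candidates
\begin{equation}
\beta'=d\,f_3+\sum_{i=1}^{2n-1}(\lfloor c_i\rfloor+j_i)\,v_i\,,\qquad 0\leq j_i<K\,,\qquad K=\big\lceil6\sqrt{\log_2d}\,\big\rceil\,.
\end{equation}
They all satisfy $\langle\alpha',\beta'\rangle=d$, so they can be dependent on $\alpha'$ only modulo primes $\ell$ which divide $d$.

The $v_i$ are independent modulo $\ell$. The bad values of $j=(j_i)$ therefore lie on an affine line in $(\Z/\ell)^{2n-1}$, on which one coordinate determines the others. The fraction of candidates which are bad at $\ell$ is thus at most
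\[
\left(\frac{\lceil K/\ell\rceil}{K}\right)^{2n-2}\leq\left(\frac1\ell+\frac1K\right)^2\leq\frac2{\ell^2}+\frac2{K^2}\,.
\]
There are at most $\log_2d$ such primes, and the sum of $\ell^{-2}$ over all primes is less than $0.46$. The total bad fraction is less than $0.92+1/18<1$. So some candidate gives a primitive pair.

Let $\gamma\in\Gamma_0$ take $(\alpha,\beta)$ to this pair. Then $\gamma p=p'$ and, by (\ref{short}) and (\ref{tbound}),
\begin{equation}
\gamma q=\frac{\beta'-sp'}{t}=q'+O\!\left(\frac{K\sqrt R}{t}\right)=q'+O\!\left(\sqrt{\frac{\log t}{t}}\,\right).
\end{equation}
Since $t\geq R/2$, we have $\gamma(p,q)\in\Omega$ for large $R$, uniformly in $s$ and $t$.

\medskip\noindent\emph{(iii) $U$ is a Humbert plane.} Now $R=\sqrt\Delta$. The symplectic planes in $\R^4$ correspond bijectively to the real matrices (\ref{T}) with $\Delta=1$. The planes which contain a pair of $\Omega$ form an open, dense and $\Gamma_0$-invariant subset of this quadric. Let $\mathcal O$ be the intersection of this subset with its image under $T\to-T$.

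Humbert's lemma \cite{Hum} states that primitive matrices with the same positive $\Delta$ are conjugate under $\Gamma_0$, up to sign. In view of Lemma 2(c), it suffices to find, for each large $\Delta\equiv0,1$ mod $4$, one primitive $T$ of discriminant $\Delta$ with $T/R\in\mathcal O$.

Choose $T^*\in\mathcal O$ with $(a^*,f^*)=\lambda u_1$, where $\lambda>0$, $u_1\in\Z^2$ is primitive and $b^*/\lambda$ is irrational. Take $u_2\in\Z^2$ with $\det(u_1,u_2)=1$ and write $(g^*,c^*)=k^*u_1+l^*u_2$, so that $b^{*2}+4\lambda l^*=1$. We look for $T$ in the form
\[
(a,f)=Qu_1+u_2\,,\qquad (g,c)=ku_1+lu_2\,,\qquad b=b_0+2j\,,
\]
where $Q=\lfloor\lambda R\rfloor$, and $b_0=b^*R+O(1)$ is an integer with the parity of $\Delta$. For integers $j,k,l$ this matrix is primitive, because $(a,f)$ is. It has discriminant $\Delta$ if
\begin{equation}\label{cong}
k=Ql+\tfrac14(b_0^2-\Delta)+jb_0+j^2\,.
\end{equation}
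Given $\eta>0$, choose $j_0$ such that the numbers $jb^*/\lambda$ with $0\leq j\leq j_0$ come within $\eta$ of every point of $\R/\Z$. For these $j$ we have $(jb_0+j^2)/Q\to jb^*/\lambda$. For large $\Delta$ we can therefore solve (\ref{cong}) with $|k/Q-k^*/\lambda|<2\eta$. The same equation then gives $l=l^*R+O(1)$. Hence $T/R=T^*+O(\eta)+O(1/R)$, which lies in $\mathcal O$ if $\eta$ was chosen small enough. This completes the proof of Lemma 3.

\subsection{The $N=1$ Vacua}

Consider the holomorphic map
\begin{equation}\label{Phi}
\Phi:\tilde\Ss\times\C^n\to\C^{2n}\,,\qquad\Phi(z,m)=(m,\tau(z)m)\,.
\end{equation}
By (\ref{vac}), $z$ is an $N=1$ vacuum of $(p,q)$ exactly when $p+iq=\Phi(z,m)$ for some $m$. In special coordinates the Jacobian of $\Phi$ is $\pm\det(F_{IJK}m^K)$. Under (B) it is non-zero on a dense open set. Moreover, by (\ref{herm}), the real and imaginary parts of $\Phi(z,m)$ have positive symplectic product for $m\neq0$, so they can be rescaled to a unit pair.

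Let $\Omega$ be the set of unit pairs which have a stable $N=1$ vacuum over $D$. We have just seen that it is not empty, and it is open by the inverse function theorem. It is invariant under $\Gamma$ and ${\rm SO}(2)$. Lemma 3 now gives the first statement of Result 1. Since $D$ is arbitrary, it also shows that the vacua are dense when $h=\infty$.

Conversely, let $h<\infty$. At an $N=1$ vacuum, (\ref{herm}) and (\ref{vac}) imply
\[
(P,p)_z=\langle P,q\rangle\,,\qquad(P,q)_z=-\langle P,p\rangle
\]
for all real $P$. Thus $p,q$ are orthonormal for $(\ ,\ )_z$, and $U^\perp$ is also the Euclidean complement of $U$. At each $N=1$ vacuum of each triplet in $\Gamma\PP$, therefore, one of two conditions holds. Either some $\alpha\in\Lambda$ has $(\alpha,\alpha)_z=h$, or some primitive $T$ of discriminant $h$ is symmetric for $(\ ,\ )_z$, in which case its operator norm is $\sqrt h/2$.

On a compact subset of $\tilde\Ss$ only finitely many $\alpha$ or $T$ can satisfy these conditions. Each condition is real analytic in $z$. It cannot hold identically, since it would then hold identically for the whole $\Gamma$-orbit of $\alpha$ or $T$, which is infinite. So the vacua of $\Gamma\PP$ lie in a locally finite union of proper analytic subsets, and their projection is nowhere dense. Result 1 is proved.

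Hypothesis (B) is necessary. If it fails, every point of (\ref{Phi}) is critical, and by Sard's theorem almost no unit pair has an $N=1$ vacuum. This happens for scale-invariant geometries, where $F_{IJK}X^K=0$.

\subsection{The $N=0$ Vacua}

We first note that, by Witt's theorem, two triplets lie in the same $G$-orbit if they have the same $\vec\xi$ and the same linear relations $c_x\PP^x=0$. The relations are the vectors $\vec c$ normal to the span $\Pi\subset\R^3$ of the $\vec m^I$ and $\vec e_I$, which has dimension $r$.

To prove Result 3, rotate $\vec\xi$ to the third axis and fix an open set $D$. By Sect.~2.3 there is $g\in G$ such that $g(\PP^1,\PP^2,0)$ has a stable $N=1$ vacuum over $D$. For $\lambda\neq0$ the triplet $g(\PP^1,\PP^2,\lambda\PP^3)$ belongs to $G\PP$. For small $\lambda$ it has a stable vacuum over $D$ with $V<\sqrt{I_4}+\varepsilon$, since non-degenerate minima persist under perturbations. This property is open and $\Gamma$-invariant, so by Lemma 2(a) it holds for $\PP$. Finally $V>\sqrt{I_4}$ by (\ref{squares}), because $\PP^3\neq0$.

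For Result 2 we use the monopole point to approximate $n$ decoupled copies of the model of \cite{APT}. That such copies break both supersymmetries when they preserve different ones was noted in \cite{AJL}; compare also the brane--antibrane vacua of \cite{ABSV}.

In (\ref{mono}) put $a^I=\exp(2\pi i\rho\,\zeta_I/k_I)$, with $\im\zeta_I>0$ and $\rho$ large. The $\zeta_I$ are local coordinates on $\tilde\Ss$, and
\begin{equation}\label{limit}
\tau/\rho={\rm diag}(\zeta_1,\dots,\zeta_n)+\tau^0(a)/\rho\ \longrightarrow\ {\rm diag}(\zeta_1,\dots,\zeta_n)\qquad(\rho\to\infty)\,,
\end{equation}
uniformly with all derivatives on compact sets. In particular the Jacobian of $\zeta\mapsto\tau m/\rho$ tends to $\prod_Im^I$, so that (C) implies (B).

Let $g_\rho\in G$ be the transformation $(m,e)\mapsto(\rho^{-1/2}m,\rho^{1/2}e)$. For any triplet $\PP'=(\vec m'^I,\vec e_I{}')$, the potential of $g_\rho\PP'$ at coupling $\tau$ equals that of $\PP'$ at coupling $\tau/\rho$. By (\ref{limit}),
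\begin{equation}\label{Vinf}
V_{g_\rho\PP'}\ \longrightarrow\ \sum_{I=1}^n\frac{|\vec e_I{}'-\zeta_I\,\vec m'^I|^2}{2\,\im\zeta_I}\,,
\end{equation}
again with all derivatives. Let $\vec\xi_I=\vec m'^I\times\vec e_I{}'$, with no sum over $I$. If $\vec\xi_I\neq0$, the $I$-th term has a non-degenerate minimum at
\[
\zeta_I=\frac{\vec m'^I\cdot\vec e_I{}'+i\,|\vec\xi_I|}{|\vec m'^I|^2}\,,
\]
where it equals $|\vec\xi_I|$. If all the $\vec\xi_I$ are non-zero, $g_\rho\PP'$ thus has a stable vacuum for large $\rho$, with energy tending to $\sum_I|\vec\xi_I|$.

Now let $\PP$ have $r\geq2$, and let $E>\sqrt{I_4}$. We choose non-zero vectors $\vec\xi_I$ with
\begin{equation}
\sum_I\vec\xi_I=\vec\xi\,,\qquad\sum_I|\vec\xi_I|=E\,,
\end{equation}
as follows.
\begin{itemize}
\item If $r=2$, write $\vec\xi=|\vec\xi\,|\,\vec\nu$, with $\vec\nu$ a unit normal to $\Pi$. Take the two vectors $\frac12(|\vec\xi\,|\pm E)\,\vec\nu$.
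\item If $r=3$ and $\vec\xi\neq0$, take two sides, of total length $E$, of a non-degenerate triangle with base $\vec\xi$.
\item If $r=3$ and $\vec\xi=0$, then $U$ is isotropic and $n\geq3$. Take the three sides of a non-degenerate triangle of perimeter $E$.
\end{itemize}
If this gives fewer than $n$ vectors, cut one of them into parallel pieces. Then choose $\vec m'^I$ and $\vec e_I{}'$ with cross product $\vec\xi_I$. They span the plane normal to $\vec\xi_I$, and in each case these planes together span $\Pi$. Hence $g_\rho\PP'\in G\PP$.

So the orbit $G\PP$ contains triplets with a stable vacuum whose energy lies in any prescribed open interval around $E$. This is an open and $\Gamma$-invariant property, and Lemma 2(a) transfers it to $\PP$ when $\PP$ is not resonant. Such vacua have $N=0$ when the interval lies above $\sqrt{I_4}$. For unit pairs the property is also ${\rm SO}(2)$-invariant, and Lemma 3 gives the second statement of Result 2.

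\section{Seiberg-Witten Geometries}

Hypothesis (A) can be read off from the charges of the massless states. Call a set of charge vectors \emph{irreducible} if it spans $\R^{2n}$ and cannot be divided into two non-empty, mutually orthogonal subsets. We claim:

\medskip\noindent\emph{If $\Ss$ has a monopole point and $\Gamma$ contains transvections along an irreducible set of charges, then (A), (B) and (C) hold.}
\medskip

Only (A) needs a proof. Let $\mathfrak l$ be the Lie algebra of the Zariski closure of $\Gamma$. The directions of the transvections are full lines, so Lemma 1 shows that $\Gamma$ is Zariski dense.

We now apply a criterion of Singh and Venkataramana \cite[Theorem 1.2]{SV}. A Zariski dense subgroup of $\Gamma_0$ has finite index if it contains three transvections with the following properties: their directions span a non-isotropic three-dimensional space $W$, and their restrictions to $W$ generate a group containing a non-trivial element of the unipotent radical of $\Sp(W)$.

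The monopole point provides transvections $C_1,C_2$ along independent rational vectors $\delta_1\perp\delta_2$. By Zariski density, some conjugate $C_3$ of $C_1$ has a direction $\delta_3$ which is orthogonal to neither. Normalize so that $\langle\delta_1,\delta_3\rangle=\langle\delta_2,\delta_3\rangle=1$. Then $\delta_1-\delta_2$ spans the null space of $W$. Write $C_iv=v+c_i\langle\delta_i,v\rangle\delta_i$ with rational $c_i$, and choose non-zero integers $l_i$ with $l_1c_1=l_2c_2$. The element $C_1^{l_1}C_2^{-l_2}$ fixes $\delta_1$ and $\delta_2$, and shifts $\delta_3$ by $l_1c_1(\delta_1-\delta_2)$. It is the required element of the unipotent radical, and the claim follows.

In the two examples below, $\tau$ is the period matrix of a hyperelliptic curve of genus $n$. We use two classical facts. The monodromy around a nodal curve is the transvection along the vanishing cycle. Near an irreducible curve with $n$ nodes, $\tau$ has the form (\ref{mono}) with $k_I=1$, the $a^I$ being the smoothing parameters of the nodes \cite{Fay}.

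\subsection{The Pure Gauge Theory}

For gauge group ${\rm SU}(N_c)$, with $N_c=n+1\geq3$, the curve is \cite{SUN}
\begin{equation}\label{sun}
y^2=\mathcal C(x)^2-4\,,\qquad\mathcal C(x)=x^{N_c}+\sum_{k=0}^{n-1}u_kx^k\,.
\end{equation}
When $\mathcal C$ is the Chebyshev polynomial $2T_{N_c}(x/2)$, the curve is irreducible and has $n$ nodes \cite{DS}. The smoothing parameters are the deviations of the critical values of $\mathcal C$ from $\pm2$. Their Jacobian with respect to the $u_k$ is a Vandermonde determinant, so they are local coordinates. This is a monopole point.

At $u=0$ the branch points are $x_k=2^{1/N_c}\omega^k$, with $\omega=e^{i\pi/N_c}$ and $k\in\Z/2N_c$. Let $\delta_k$ be the cycle above the chord from $x_k$ to $x_{k+2}$. As $u_0\to\pm2$, the even or the odd branch points collapse radially to the origin, while the others move outwards. Near these two points the $u_k$ deform the collapsing roots arbitrarily at fixed sum. Hence every $\delta_k$ is a vanishing cycle.

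Consecutive chords cross once, so $\langle\delta_k,\delta_{k+1}\rangle=\pm2$, and the $\delta_k$ cannot be divided into orthogonal subsets. To see that they span, we compute
\[
\oint_{\delta_k}\frac{x^{j-1}dx}{y}=2\,\omega^{jk}(\omega^{2j}-1)\int_0^{x_0}\frac{x^{j-1}dx}{y}\,,\qquad j=1,\dots,n\,.
\]
The coefficient of $\omega^{jk}$ is non-zero, since the last integrand has constant phase. These periods and their complex conjugates are multiples of $2n$ distinct characters of $\Z/2N_c$, so they form a matrix of rank $2n$. The $\delta_k$ are therefore irreducible, and Results 1--3 hold.

\subsection{Local Calabi-Yau Threefolds}

Consider the threefolds $w_1w_2=y^2-f(x)$, with $f$ monic of degree $2n+2$. The coefficients of $x^{2n+1},\dots,x^n$ are fixed at generic values, and the remaining $n$ are the moduli. The special geometry is that of the curve $y^2=f(x)$, and three-form fluxes play the role of FI terms \cite{TV}.

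A monopole point is a factorization $f=A^2B$, with $A$ and $B$ monic of degrees $n$ and $2$, and with $AB$ having simple roots. The variation $\delta f=A(2B\,\delta A+A\,\delta B)$ is $A$ times an arbitrary polynomial of degree at most $n+1$, so it changes the $n+2$ fixed coefficients arbitrarily. Such a factorization therefore exists for generic values of these coefficients. The smoothing parameters are coordinates, again by the Vandermonde determinant.

Next take an $f$ in the family with simple roots and $2n+1$ distinct critical values, and vary its constant term. The resulting vanishing cycles lie above the edges of a spanning tree on the roots of $f$. They generate the homology modulo $2$, and adjacent edges give cycles with odd intersection number. They are thus irreducible, and Results 1--3 hold here too.

\subsection{Charges below the Threshold}

In both families there are admissible triplets with no $N=1$ vacuum. The reason is a hyperelliptic version of the obstruction of Haupt \cite{Haupt}.

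Let $\PP^3=0$, and let $\PP^1,\PP^2$ be integral with $\langle\PP^1,\PP^2\rangle=d>0$. At an $N=1$ vacuum, eq.~(\ref{vac}) says that $\PP^1+i\PP^2$ is the period vector of a holomorphic differential on the curve. Its periods lie in $\Z[i]$, and its area is $d$ by the Riemann bilinear relation. Integrating it from a branch point gives a holomorphic map of degree $d$ onto the torus $\C/\Z[i]$. The differential is odd under $y\to-y$, so this map sends the $2n+2$ branch points to the four points of order at most two. Hence $2n+2\leq4d$, that is
\begin{equation}
\sqrt{I_4}\ \geq\ \frac{n+1}2\,.
\end{equation}
Integral charges which violate this bound, for instance those with $I_4=1$, have $V>\sqrt{I_4}$ everywhere. Yet they lie in the same $\Sp(2n,\R)$-orbit as charges whose $N=1$ vacua are dense. The condition on the height in Result 1 can therefore be neither dropped nor replaced by a condition on real symplectic invariants.

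\end{document}
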